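\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathcal O_C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cliff}{\operatorname{Cliff}}
\newcommand{\rk}{\operatorname{rank}}

\title{Linear series on curves: a short route from linear stability to slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mistretta and Stoppino lists four cases in which a linear series of small Clifford index on a curve of genus $g$ is linearly (semi)stable exactly when its dual span bundle is (semi)stable. We give a short proof, based on the fact that a stable bundle has only scalar automorphisms. The first three cases are proved as stated. The fourth is proved for series of codimension at most $g$. We show that it is false, on every curve, in every codimension greater than $g$.
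\end{abstract}

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\geqslant 2$ over $\mathbb C$, and let $(\cL,V)$ be a base point free $g^r_d$ on it. Thus $\cL$ is a line bundle of degree $d$, generated by a subspace $V\subseteq H^0(\cL)$ of dimension $r+1$. We write $k$ for the codimension of $V$ in $H^0(\cL)$. Evaluation of sections gives an exact sequence
\[
0\longrightarrow M_{V,\cL}\longrightarrow V\otimes\oo\longrightarrow\cL\longrightarrow 0,
\]
whose first term, of rank $r$ and slope $-d/r$, is the \emph{dual span bundle} (DSB) of the series.

Every subseries has its own DSB, which is a subbundle of $M_{V,\cL}$. Linear stability (Definition \ref{ls}) is the slope inequality for these particular subbundles, so it follows from the stability of $M_{V,\cL}$. Our first aim is a simple proof of the following converse.

\begin{theorem}\label{main}
Suppose that $d-2r\leqslant\cliff(C)$, and that one of these conditions holds:
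\begin{enumerate}
\item $V=H^0(\cL)$;
\item $d\leqslant 2g-\cliff(C)+1$;
\item $k<h^1(\cL)+g/(r-1)$;
\item $d\geqslant 2g+2k$ and $k\leqslant g$.
\end{enumerate}
Then $M_{V,\cL}$ is stable (resp.\ semistable) if and only if $(\cL,V)$ is linearly stable (resp.\ linearly semistable).
\end{theorem}

This is the main theorem of Mistretta and Stoppino \cite[Theorem 1.1]{MS}, with one difference: their fourth case does not ask that $k\leqslant g$. They deduce that case from \cite[Lemma 2.2]{Mis}, in which $k\leqslant g$ is a hypothesis. Our second aim is to show that the statement is false without it.

\begin{theorem}\label{counter}
On every curve $C$ of genus $g\geqslant2$, and for every $k>g$, there is a base point free series $(\cL,V)$ of codimension $k$ and degree $d=2g+2k+1=2r-1$ which is linearly stable, while $M_{V,\cL}$ is not semistable.
\end{theorem}

So the fourth case of \cite[Theorem 1.1]{MS} holds in codimension $k$ precisely when $k\leqslant g$. As these series have $d<2r$, they also disprove Conjectures 6.1 and 8.6 of \cite{MS}. The linearly stable series with unstable DSB found in \cite[Section 8]{MS}, \cite{CMT} and \cite{CHL} have $d/r$ greater than the gonality, and lie outside the range of both conjectures.

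\medskip

We now explain what is simpler. Butler's construction \cite{But94,But97} attaches to a subbundle $\cS\subset M_{V,\cL}$ a globally generated bundle $F$, which has rank one when $\cS$ comes from a subseries. The problem is to exclude a destabilizing $\cS$ with $\rk F\geqslant2$. In \cite{MS} one checks, case by case, that a surjection $F\to\det F$ is onto on global sections. It follows that a certain multiplication map is not surjective. A theorem of Green \cite{Gre} then shows that $\det F$ maps $C$ onto a rational normal curve, and one concludes by comparison with the gonality. The same determinant sequence is used in the recent papers \cite{BO} and \cite{Lun}.

We replace all of these steps by one observation (Proposition \ref{key}):
\[
\cS\ \text{stable and}\ \rk F\geqslant2\quad\Longrightarrow\quad h^0(\det\cS^*)\geqslant\rk\cS+2 .
\]
Its proof uses only that $\cS$ has no automorphisms besides the scalars. Cases 1--3 then follow together from two one-line estimates (Section \ref{low}), and case 4 needs one more short lemma (Section \ref{large}). Apart from elementary properties of stable bundles, the proof of Theorem \ref{main} quotes only Riemann--Roch, Serre duality and Clifford's inequality.

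Several ingredients were known. The closest is a lemma of Paranjape, reproduced in \cite[Lemma 2.1]{Cam}: one always has $h^0(\det\cS^*)\geqslant\rk\cS+1$, and in case of equality $\cS$ is abstractly isomorphic to the DSB of $\det\cS^*$. Paranjape and Camere study complete series with this lemma, distinguishing cases by $h^1(\det\cS^*)$ as we do; for the borderline case Camere uses Noether's theorem. What we add is the automorphism argument, which turns the abstract isomorphism into a subseries of $V$. In Section \ref{large} the idea of mapping $\cS$ to the canonical DSB is Butler's, and its application to case 4 is due to Mistretta \cite[Lemmas 2.1 and 2.2]{Mis}. The semistability of the canonical DSB is due to Paranjape and Ramanan \cite{PR}. We prove all that we use of these results. Theorem \ref{counter}, which relies on a theorem of Butler, is proved in Section \ref{examples}.

\subsubsection*{Notation}

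A subbundle is a saturated subsheaf, and it is proper if it is neither zero nor the whole bundle. The slope of a bundle is $\mu=\deg/\rk$. If $V\subseteq H^0(E)$ generates a vector bundle $E$, then $M_{V,E}$ is the kernel of $V\otimes\oo\to E$, and $M_E=M_{H^0(E),E}$. For $r=1$ the stability conditions in Theorem \ref{main} are all vacuous, so in proving it we take $r\geqslant2$.

\section{Preliminaries on subseries and subbundles}

For a non-zero subspace $W\subseteq V$, let $\cL_W\subseteq\cL$ be the invertible subsheaf that it generates. Then
\[
M_{W,\cL_W}=M_{V,\cL}\cap(W\otimes\oo)
\]
is a subbundle of $M_{V,\cL}$, of rank $\dim W-1$ and degree $-\deg\cL_W$.

\begin{definition}\label{ls}
The series $(\cL,V)$ is \emph{linearly stable} (resp.\ \emph{linearly semistable}) if
\[
\frac{\deg\cL_W}{\dim W-1}>\frac dr\qquad(\text{resp.}\ \geqslant)
\]
for every $W\subsetneq V$ with $\dim W\geqslant2$.
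\end{definition}

Here is Butler's construction. Given a non-zero subbundle $\cS\subseteq M_{V,\cL}$, let $W\subseteq V$ be the smallest subspace such that $\cS\subseteq W\otimes\oo$, and define a vector bundle $F$ by
\[
0\longrightarrow\cS\longrightarrow W\otimes\oo\longrightarrow F\longrightarrow0 .
\]
Until the end of Section \ref{large} we keep this notation, together with
\[
s=\rk\cS,\qquad f=\rk F,\qquad \cA=\det\cS^*,\qquad e=\deg\cA=\deg F .
\]
We have $H^0(\cS)\subseteq H^0(M_{V,\cL})=0$, so $W$ injects into $H^0(F)$. The space $W^*$ generates $\cS^*$, and it injects into $H^0(\cS^*)$ because $W$ is minimal. Hence
\begin{equation}\label{sections}
h^0(F)\geqslant s+f,\qquad h^0(\cS^*)\geqslant s+f .
\end{equation}
Moreover $\cS$ is a subbundle of $M_{W,\cL_W}$, which has rank $s+f-1$. So $f\geqslant1$, and $\cS=M_{W,\cL_W}$ if $f=1$.

\begin{lemma}\label{reduction}
Suppose that $e/s>d/r$ for every stable proper subbundle $\cS\subset M_{V,\cL}$ with $f\geqslant2$. Then $M_{V,\cL}$ is (semi)stable if and only if $(\cL,V)$ is linearly (semi)stable.
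\end{lemma}

\begin{proof}
For one direction, apply (semi)stability to the subbundles $M_{W,\cL_W}$. Conversely, suppose that $M_{V,\cL}$ is not stable (resp.\ not semistable). Among its proper subbundles of greatest slope, take $\cS$ of least rank. Then $\cS$ is stable and $e/s\leqslant d/r$ (resp.\ $<$). The hypothesis forces $f=1$. So $\dim W=s+1\leqslant r$ and $\deg\cL_W=e$, and $W$ violates linear stability (resp.\ linear semistability).
\end{proof}

We need two bounds for a line bundle $\cB$ with $h^0(\cB)\geqslant n+1\geqslant2$:
\begin{align}
\deg\cB&\geqslant 2n &&\text{if } n\leqslant g,\label{clifford}\\
\deg\cB&\geqslant 2n+\cliff(C) &&\text{if } h^1(\cB)\geqslant2.\label{index}
\end{align}
The first is Clifford's inequality when $\cB$ is special; otherwise $\deg\cB\geqslant n+g$ by Riemann--Roch. The second holds because $\cliff(C)$ is by definition the least value of $\deg\cB-2(h^0(\cB)-1)$ over the line bundles with $h^0\geqslant2$ and $h^1\geqslant2$. Note that $\cliff(C)\geqslant0$. For $g\leqslant3$ the convention is that $\cliff(C)$ is $0$ if $C$ is hyperelliptic and $1$ otherwise. Then \eqref{index} still holds, since the only line bundle concerned is a $g^1_2$ in genus $3$.

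\section{The sections of determinant bundles}

The next proposition is the heart of the proof. Its first part is Paranjape's inequality.

\begin{proposition}\label{key}
Let $\cS\subseteq M_{V,\cL}$ be a non-zero subbundle.
\begin{enumerate}
\item[(i)] We have $h^0(\cA)\geqslant s+1$.
\item[(ii)] If $\cS$ is stable and $f\geqslant2$, then $h^0(\cA)\geqslant s+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the Grassmannian of $(s+1)$-dimensional subspaces of $H^0(\cS^*)$. By \eqref{sections} it is non-empty, and it has positive dimension if $f\geqslant2$. As $\cS^*$ is globally generated of rank $s$, the subspaces that fail to generate it at a given point have codimension at least $2$ in $G$. Since $C$ is a curve, a general $U\in G$ generates $\cS^*$ everywhere.

For any such $U$ the kernel of $U\otimes\oo\to\cS^*$ is a line bundle, isomorphic to $\cA^{-1}$. Dualizing, we obtain
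\begin{equation}\label{span}
0\longrightarrow\cS\longrightarrow U^*\otimes\oo\longrightarrow\cA\longrightarrow0 .
\end{equation}
Since $H^0(\cS)=0$, the map $U^*\to H^0(\cA)$ is injective. This proves (i).

Now let $\cS$ be stable, and suppose that $h^0(\cA)=s+1$. Then $U^*\to H^0(\cA)$ is bijective, and \eqref{span} gives an isomorphism $\varphi_U\colon\cS\to M_\cA$. We can recover $U$ from $\varphi_U$, as the image of
\[
H^0(\cA)^*\longrightarrow H^0(M_\cA^*)\xrightarrow{\ \varphi_U^*\ }H^0(\cS^*),
\]
where the first map does not depend on $U$. But $\cS$ is stable, so any two isomorphisms $\cS\to M_\cA$ are proportional. Hence only one $U\in G$ generates $\cS^*$. Therefore $G$ is a point, and $f=1$.
\end{proof}

\section{Stability of DSB's in low codimension}\label{low}

The first three cases of Theorem \ref{main} amount to a single one. Indeed, Riemann--Roch gives
\begin{equation}\label{rr}
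d-r=g+k-h^1(\cL),
\end{equation}
so condition 3 is equivalent to
\begin{equation}\label{three}
\frac dr<1+\frac g{r-1}.
\end{equation}
This inequality holds whenever $d-r\leqslant g$. That is so in case 1, by \eqref{rr}. It is also so in case 2, where adding the two bounds on $d$ gives $2(d-r)\leqslant2g+1$.

\begin{proof}[Proof of Theorem \ref{main} in cases 1--3]
Let $\cS$ be a stable proper subbundle with $f\geqslant2$. Then $s\leqslant r-1$, and $h^0(\cA)\geqslant s+2$ by Proposition \ref{key}.

If $h^1(\cA)\geqslant2$, then $e\geqslant2s+2+\cliff(C)$ by \eqref{index}, and so
\[
\frac es>2+\frac{\cliff(C)}r\geqslant\frac dr .
\]
If $h^1(\cA)\leqslant1$, then $e\geqslant s+g$ by Riemann--Roch, and \eqref{three} gives
\[
\frac es\geqslant1+\frac g{r-1}>\frac dr .
\]
We conclude by Lemma \ref{reduction}.
\end{proof}

\begin{remark}
On a general curve, the equivalence of Theorem \ref{main} holds whenever $k\leqslant h^1(\cL)$, with no condition on $d-2r$. This is proved in \cite{CT} for complete series and in \cite{Lun} in general. It too follows from Proposition \ref{key} and Lemma \ref{reduction}. Indeed, by the Brill--Noether theorem, $h^0(\cA)\geqslant s+2$ implies $e\geqslant s+1+g(s+1)/(s+2)$, whence $e/s>1+g/(s+1)\geqslant1+g/r\geqslant d/r$.
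\end{remark}

\section{The case of large degree}\label{large}

In case 4 we have $h^1(\cL)=0$, and by \eqref{rr} the hypotheses become
\begin{equation}\label{four}
d\leqslant2r,\qquad d\leqslant r+2g .
\end{equation}
This time we apply Riemann--Roch to $F$ instead of $\cA$, with the help of a variant of a lemma of Butler (cf.\ \cite[Lemma 2.1]{Mis}).

\begin{lemma}\label{vanishing}
If $\cS$ is stable, $f\geqslant2$ and $e\leqslant2s$, then $H^1(F)=0$.
\end{lemma}

\begin{proof}
The bundle $M_{\omega_C}$ has rank $g-1$ and slope $-2$. It is semistable, because a subbundle of rank $t$ has degree at most $-2t$, by Proposition \ref{key}(i) for the canonical series and \eqref{clifford}.

Next, $s\geqslant g$: otherwise Proposition \ref{key}(ii) and \eqref{clifford} would give $e\geqslant2s+2$. So the image of a non-zero map $\cS\to M_{\omega_C}$ would be a quotient of $\cS$ of smaller rank, hence of slope greater than $\mu(\cS)\geqslant-2$. It follows that $\operatorname{Hom}(\cS,M_{\omega_C})=0$.

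Now take any map $F\to\omega_C$. It induces a linear map $\lambda\colon W\to H^0(\omega_C)$, and $\lambda\otimes\mathrm{id}_{\oo}$ sends $\cS$ into $M_{\omega_C}$, hence to zero. Thus $\cS\subseteq(\ker\lambda)\otimes\oo$, and $\lambda=0$ by the minimality of $W$. As $W$ generates $F$, the map $F\to\omega_C$ is zero. By Serre duality, $H^1(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case 4]
Let $\cS$ be a stable proper subbundle with $f\geqslant2$. If $e>2s$, then $e/s>d/r$ by \eqref{four}. If $e\leqslant2s$, then \eqref{sections}, Lemma \ref{vanishing} and Riemann--Roch give
\[
s+f\leqslant h^0(F)=e+f(1-g).
\]
So $e\geqslant s+fg\geqslant s+2g$, and $e/s>1+2g/r\geqslant d/r$ by \eqref{four}. Again Lemma \ref{reduction} applies.
\end{proof}

\section{Linear series of high codimension and counterexamples}\label{examples}

The last estimate shows where to look when $k>g$: at a non-special bundle $F$ of rank $2$. We use the following result, which played no part in the proof of Theorem \ref{main}.

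\begin{theorem}[{Butler, \cite[Theorem 1.2]{But94}}]\label{butler}
If $F$ is a semistable vector bundle on $C$ with $\mu(F)\geqslant2g$, then $M_F$ is semistable.
\end{theorem}

Recall also that a semistable bundle of slope greater than $2g-1$ is globally generated and has $H^1=0$.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $k=g+1+j$ with $j\geqslant0$. Fix a stable bundle $F$ of rank $2$ and degree $4g+1$. It is globally generated, with $h^1(F)=0$ and $h^0(F)=2g+3$. By Theorem \ref{butler} the bundle $M_F$ is semistable, with
\begin{equation}\label{MF}
\rk M_F=2g+1,\qquad\mu(M_F)=-2+\frac1{2g+1}.
\end{equation}

\emph{The series.} Choose pairwise disjoint reduced divisors $D_1,\dots,D_j$ of degree $2$, with sum $D$. Let $E$ be the kernel of a surjection $F(D)\to\mathcal O_D$. It is a bundle of rank $2$ containing $F$, and $E/F\cong\bigoplus_i\mathcal O_{D_i}$. As $H^1(F)=0$, the section $1$ of the summand $\mathcal O_{D_i}$ lifts to some $\sigma_i\in H^0(E)$. Put
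\[
V=H^0(F)\oplus\langle\sigma_1,\dots,\sigma_j\rangle .
\]
(For $j=0$ we simply have $E=F$ and $V=H^0(F)$.) Then $V$ generates $E$, and the snake lemma gives
\begin{equation}\label{first}
0\longrightarrow M_F\longrightarrow M_{V,E}\longrightarrow\bigoplus_{i=1}^j\oo(-D_i)\longrightarrow0 .
\end{equation}

Let $\cN$ be a line bundle of degree $-2$. The bundle $F\otimes\cN^{-1}$ is globally generated and has $H^1=0$, so $E\otimes\cN^{-1}$ is globally generated too. As its rank is $2$, a general section vanishes nowhere, and has non-zero image in $(E/F)\otimes\cN^{-1}$ at each point of $D$. Such a section makes $\cN$ a subbundle of $E$ with $\cN+F=E$. Set $\cL=E/\cN$.

Since $H^0(\cN)=0$, we may regard $V$ as a subspace of $H^0(\cL)$. The map $F\to\cL$ is onto, so the subspace $H^0(F)\subseteq V$ already generates $\cL$. We have
\[
r=2g+2+j,\qquad d=4g+3+2j=2r-1=2g+2k+1,
\]
and $V$ has codimension $d-g-r=k$. Finally, $M_{V,\cL}$ is the preimage of $\cN$ under $V\otimes\oo\to E$, which gives
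\begin{equation}\label{second}
0\longrightarrow M_{V,E}\longrightarrow M_{V,\cL}\longrightarrow\cN\longrightarrow0 .
\end{equation}

\emph{The DSB is not semistable.} It contains $M_F$, and its slope $-2+1/r$ is less than $\mu(M_F)$, because $r>2g+1$.

\emph{The series is linearly stable.} Let $W\subsetneq V$ have dimension $t+1\geqslant2$. As $d/r<2$, it suffices to show that $\deg\cL_W\geqslant2t$. If $W\supseteq H^0(F)$, then $\cL_W=\cL$ has degree $2r-1>2t$.

Suppose then that $W_0=W\cap H^0(F)$ is not all of $H^0(F)$. Put
\[
\cT=M_{W,\cL_W},\qquad\cT_0=\cT\cap M_F=M_F\cap(W_0\otimes\oo).
\]
The subbundle $\cT_0$ is not all of $M_F$, for otherwise the stable bundle $F$, of positive degree, would have the trivial quotient $(H^0(F)/W_0)\otimes\oo$. So its rank $t_0$ is less than $2g+1$. By \eqref{MF} and semistability, $\deg\cT_0\leqslant-2t_0+t_0/(2g+1)$. Since degrees are integers,
\[
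\deg\cT_0\leqslant-2t_0 .
\]
The quotient $\cT/\cT_0$ embeds in $M_{V,\cL}/M_F$. By \eqref{first} and \eqref{second}, the latter is an iterated extension of line bundles of degree $-2$, so it is semistable of slope $-2$. Hence
\[
\deg(\cT/\cT_0)\leqslant-2(t-t_0).
\]
Adding the two bounds, we get $\deg\cL_W=-\deg\cT\geqslant2t$.
\end{proof}

\end{document}
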